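\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Ord}{\mathop{\bf ord}\nolimits}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ds}{\hat D_n^{sym}}
\newcommand{\co}{\mathcal O}
\newcommand{\cv}{\mathcal V}
\newcommand{\cf}{\mathcal F}
\newcommand{\ce}{\mathcal E}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\idm}{\mathfrak m}

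\title{Classification of quasi-elliptic rings of arbitrary rank\\ up to weak equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-elliptic rings are commutative subrings of a completion $\Ds$ of the ring of partial differential operators. Zheglov's classification of these rings up to conjugation in $\Ds$ assumes that the rank is one, that the ground field is complete and that there are no parameters. We give a classification by Schur pairs with none of these assumptions, and we determine when it can be expressed by linear changes of variables.

We also describe the classes intrinsically, in every rank and dimension, for rings without parameters over a complete or an uncountable algebraically closed field. In the coherent case they correspond to projective spectral data whose Wronskians do not vanish. In dimension two every projective spectral datum occurs, over any algebraically closed field of characteristic zero.
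\end{abstract}

\tableofcontents

\section{Introduction}

This paper continues the classification of {\it quasi-elliptic rings} begun by Zheglov. These commutative subrings of $\Ds$ include many quantum integrable systems and their isospectral deformations. Two of them are {\it weakly equivalent} if they are conjugate by an operator $U\in\Ds$ such that $U$ and $U^{-1}$ have order zero. Our aim is to establish, in every rank, the correspondences
$$
\left[\begin{array}{c}\mbox{quasi-elliptic rings up to}\\ \mbox{weak equivalence}\end{array}\right]
\longleftrightarrow
\left[\begin{array}{c}\mbox{Schur pairs up to}\\ \mbox{isomorphism}\end{array}\right]
\longleftrightarrow
\left[\begin{array}{c}\mbox{non-degenerate}\\ \mbox{spectral data}\end{array}\right].
$$

For $n=1$, commutative rings of arbitrary rank were classified by Krichever \cite{Kr}, and in terms of Schur pairs by Mulase \cite{Mu}. More recently, Guo and Zheglov \cite{GZ} parametrised spectral sheaves of any rank on a curve by normal forms in $\hat D_1^{sym}$. For $n=2$, the papers \cite{Z13,KOZ,KZ} classify strongly admissible rings up to a finer equivalence. Their data include a marked point and formal trivialisations. In rank one the trivialisations were removed in \cite{Z18}, where the idea of completing unmarked data by a suitable point also appears. The ring $\Ds$ and its Sato theory come from Burban and Zheglov \cite{BZ}.

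For general $n$ the closest work is \cite{Z}. Its main result, Theorem 8.2, identifies the weak equivalence classes of quasi-elliptic rings with Schur pairs modulo admissible operators and admissible linear changes of variables. It assumes that the rank is one, that $K$ is complete, and that the coefficient ring $K_y=K[[y_1,\dots,y_m]]$ equals $K$. As explained there, a geometric classification in rank one was announced in \cite{Z20}, with the proofs deferred. We prove the following.

\begin{enumerate}
\item For all $K$, $m$ and $n$, and with no condition on the rank, weak equivalence classes of rings correspond to isomorphism classes of Schur pairs (theorem \ref{T:A}). In the remaining items $m=0$.

\item If the {\it graded rank} (the rank of $\gr F$ over $\gr B$, where $F$ is the spectral module) is one, then over any field isomorphic Schur pairs differ by two admissible operators and one linear change. This case contains all rings of rank one and some rings of every rank. The range is exact: over a complete or an uncountable algebraically closed field, these operations fail to classify for {\it every} ring of larger graded rank (theorem \ref{T:B}).

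\item Over the same two kinds of fields we determine which abstract filtered modules come from quasi-elliptic rings, with no assumption of finite generation. In the coherent case this gives a classification by data $(X,C,\cf_\bullet)$ with no marked point or trivialisation, in every rank and dimension (theorem \ref{T:C}). The data must satisfy a Wronskian condition, which cannot be omitted for any $n\ge3$.

\item For $n=2$ the Wronskian condition is automatic, and the geometric classification holds over every algebraically closed field, including $\overline{\mathbb Q}$ (theorem \ref{T:D}).
\end{enumerate}

As a by-product we prove, with no additional hypotheses, the purity of centralizers announced in \cite[Rem.~4.1]{Z}.

The linear changes in item 2 are substitutions in algebraic functions, followed by a choice of branch. Those in the proofs of \cite{Z} are re-expansions of convergent series. The latter suffice for finitely generated pairs of rank one over $\mathbb C$ (proposition \ref{P:complex}), but over no complete field do they suffice for all pairs of rank one (example \ref{Ex:ruler}). So \cite[Th.~8.2]{Z} needs the algebraic changes, and with them it is a special case of theorem \ref{T:B}.

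We do not know whether the geometric classification holds for $n\ge3$ over countable algebraically closed fields. Its analogue for non-coherent rings is false over every countable field (example \ref{Ex:ruler}).

The plan is as follows. Section \ref{S:operators} identifies $\Ds$ with a ring of endomorphisms and recalls what we use from \cite{Z}. Section \ref{S:pairs} introduces spectral pairs and realises them as Schur pairs. Section \ref{S:data} translates them into geometry, section \ref{S:two} treats $n=2$, and section \ref{S:changes} deals with linear changes. The classification theorems, and examples showing their sharpness, are in section \ref{S:class}.

Throughout, $K$ is a field of characteristic zero and rings are $K$-algebras with unity. {\it Complete} means complete for a non-trivial absolute value. We call $K$ {\it big} if it is complete, or uncountable and algebraically closed. References to \cite{Z} follow the arXiv numbering.

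\subsection{List of notations}

1. Give $\partial_1,\dots,\partial_n$ weight $1$, and give $x_1,\dots,x_n,y_1,\dots,y_m$ weight $-1$. For a series $P$ in these variables, written with the $\partial_i$ on the right, $\Ord P$ is the supremum of the weights of its monomials, and the {\it symbol} $\sigma(P)$ is the part of that weight. The degree in $\partial_n$ is $\ord_nP$. A subscript $k$ on a filtered space denotes its elements with $\Ord\le k$, and $\gr$ refers to this filtration.

2. $\Ds$ is the ring of series with $\Ord<\infty$, and $\hat D_n$ is its subring with $\ord_n<\infty$. The ring $\Pi_n$ is defined like $\hat D_n$, but negative powers of $\partial_n$ are allowed. The series not depending on $x$ in these three rings form the spaces $\hat F$, $F$, $\cv$. They are right modules over the respective rings, with $f\diamond P=(fP)|_{x=0}$.

3. A commutative ring $B\subset\hat D_n$ is {\it quasi-elliptic} \cite[Def.~4.4]{Z} if it contains $n$ operators with leading terms $\partial_i\partial_n^{l_i}$ ($i<n$, $l_i\ge0$) and $\partial_n^{l_n}$ ($l_n>0$), each having the same $\Ord$ as its leading term. Leading terms are taken in the anti-lexicographic order on monomials in $\partial$.

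4. Let $m=0$. Then $\hat F=F=K[\partial_1,\dots,\partial_n]$, and the {\it rank} of $B$ is that of the $B$-module $F$. Put $z=\partial_n^{-1}$, $t_i=\partial_i\partial_n^{-1}$ for $i<n$, $\co=K[[t,z]]$, $\idm=(t,z)$ and $\ck=\Quot K[[t]]$. Then
$$\cv=K[[t]]((z))\subset\ck((z)),\qquad \cv_k=z^{-k}\co .$$
The {\it components} of $\sum f_j(t)z^j$ are the series $f_j$.

\section{Operators and Schur pairs}\label{S:operators}

The following observation is implicit in the Sato theory of \cite[\S5]{BZ} and \cite[\S6]{Z}.

\begin{lem}\label{L:end}
The action $\diamond$ identifies the operators $P\in\Ds$ with $\Ord P\le d$ with the $K_y$-linear maps $\hat F\to\hat F$ that send $\hat F_k$ into $\hat F_{k+d}$ for all $k$.
\end{lem}

\begin{proof}
Replace $\partial$ by commuting variables $\xi$. The Leibniz rule gives
\begin{equation}\label{E:symbol}
P(x,\xi)\,e^{x\cdot\xi}=\sum_\alpha\frac{x^\alpha}{\alpha!}\,(\partial^\alpha\diamond P)(\xi).
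\end{equation}
The series $e^{\pm x\cdot\xi}$ are homogeneous of weight zero. Hence the operators with $\Ord P\le d$ correspond bijectively to arbitrary families of values $\partial^\alpha\diamond P\in\hat F_{d+|\alpha|}$. A $K_y$-linear endomorphism of $\hat F$ is determined by its values on the $\partial^\alpha$, because $\hat F=K_y[\partial]+(y)^j\hat F$ for all $j$ and $\bigcap_j(y)^j\hat F=0$.
\end{proof}

\begin{defin}\label{D:schur}
A {\it Schur pair} $(A,W)$ consists of a subring $A\subset\cv$ containing $n$ elements as in notation 3, and a space $W=F\diamond S$ with $WA\subset W$. Here $S=1+S_-\in\Pi_n$, $\ord_nS_-<0$ and $\Ord S_-\le0$.

Put $\hat W=\bigcup_k\varprojlim_jW_k/(W_k\cap(y)^jW)$. For $W=F$ this is the space $\hat F$ above, and for $m=0$ it is $W$. An {\it isomorphism} of Schur pairs consists of a ring isomorphism $\phi:A\to A'$ and a $K_y$-linear bijection $g:\hat W\to\hat W'$ preserving $\Ord$, with $g(wa)=g(w)\phi(a)$.
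\end{defin}

These are the quasi-elliptic 1-Schur pairs with support $F$ of \cite{Z}. We use the following form of the Schur--Sato theory.

\begin{thm}[{\cite[\S6.3, Constructions 1 and 2]{Z}}]\label{T:SS}
For each quasi-elliptic ring $B$ there is a unit $S\in\Pi_n$ with $\Ord S^{\pm1}=0$ such that $(S^{-1}BS,F\diamond S)$ is a Schur pair. Every Schur pair is obtained in this way.
\end{thm}

{\it From now until section \ref{S:class} we assume $m=0$.} By the Sato theorem \cite[Th.~6.1(3)]{Z}, a subspace $W\subset\cv$ has the form required in definition \ref{D:schur} if and only if discarding the negative powers of $\partial_n$ maps each $W_k$ bijectively onto $F_k$. For $k\ge0$ this map is the projection $z^kW_k\to\co/\idm^{k+1}$. By induction on $k$, the condition is equivalent to
\begin{itemize}
\item[(J)] $W_{-1}=0$, and $w\mapsto(z^kw)|_{z=0}$ induces a bijection $\gr_kW\to K[[t]]/(t)^{k+1}$ for all $k\ge0$.
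\end{itemize}
The condition on $A$ reads
\begin{itemize}
\item[(Q)] $A$ contains elements $b_n\in z^{-l_n}(1+\idm)$ and $b_i\in z^{-l_i-1}\bigl(t_i+\langle t_1,\dots,t_{i-1},z\rangle_K+\idm^2\bigr)$, $i<n$.
\end{itemize}

A unit $T\in\Pi_n$ is {\it admissible} if $\ord_nT=0$ and $T^{-1}\partial_iT\in\cv$ for all $i$. It acts by $(A,W)\mapsto(T^{-1}AT,W\diamond T)$, and $\Ord T^{\pm1}=0$ by \cite[Prop.~8.1 and its proof]{Z}.

\begin{lem}\label{L:adm}
An admissible operator acts by $(A,W)\mapsto(\gamma(A),u\gamma(W))$, where $u\in\co^*$ and $\gamma$ is an automorphism of $\co$ preserving the ideal $(z)$. Every such pair $(u,\gamma)$ with $\gamma(z)\in z(1+\idm)$ occurs.
\end{lem}

\begin{proof}
Put $u=1\diamond T$ and $\gamma(f)=T^{-1}fT$. By continuity for $\ord_n$, the map $\gamma$ sends $\cv$ to $\cv$, and $f\diamond T=u\gamma(f)$. The action of $T$ is bijective and preserves $\Ord$, which gives the first claim.

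Conversely, if $\gamma(z)\in z(1+\idm)$ then $\gamma(\partial_i)-\partial_i\in z^{-1}\idm$ for all $i$. So the series
$$T(x,\xi)=u(\xi)\exp\Bigl(\sum_i x_i(\gamma(\xi_i)-\xi_i)\Bigr)$$
defines $T\in\Pi_n$ with $\Ord T=\ord_nT=0$, $\partial_iT=T\gamma(\partial_i)$ and $1\diamond T=u$. Construct $T'$ in the same way from the inverse of $f\mapsto u\gamma(f)$. Then $TT'$ and $T'T$ commute with all $\partial_i$ and fix $1\in\cv$, so both equal $1$.
\end{proof}

\section{Spectral pairs and their Wronskians}\label{S:pairs}

\subsection{Spectral pairs}

\begin{defin}\label{D:pair}
A {\it spectral pair} consists of a filtered commutative ring $A=\bigcup A_k$ and a filtered $A$-module $M=\bigcup M_k$, with $A_{-1}=M_{-1}=0$, such that
\begin{enumerate}
\item $\dim M_k=\binom{n+k}{n}$ for $k\ge0$;
\item $\Ord(wa)=\Ord w+\Ord a$ for all non-zero $w\in M$ and $a\in A$;
\item $\gr A$ contains $n$ algebraically independent homogeneous elements.
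\end{enumerate}
Its {\it rank} is $r=\rk_AM$ and its {\it graded rank} is $\bar r=\rk_{\gr A}\gr M$. It is {\it coherent} if the ring $\gr A$ and the module $\gr M$ are finitely generated. Isomorphisms are defined as for Schur pairs.
\end{defin}

Every Schur pair is a spectral pair. By theorem \ref{T:SS}, so is $(B,F)$ for a quasi-elliptic ring $B$, and we apply the same terms to $B$.

By condition 2, $A$ and $\gr A$ are domains, and $\Ord$ extends to $L=\Quot A$ and to $E=M\otimes_AL$. The function $-\Ord$ is a discrete valuation on $L$. Let $\kappa=\gr_0L$ be its residue field and $d\mathbb Z$ its value group, $d>0$. Fix $\pi\in L$ with $\Ord\pi=-d$, so that $\gr L=\kappa[\sigma(\pi)^{\pm1}]$. Taking powers in condition 3, fix $a_0,\dots,a_{n-1}\in A$ of the same order $N>0$ with algebraically independent symbols, and put $\tau_i=\sigma(a_i/a_0)\in\kappa$.

\begin{lem}
We have $\bar r\le r<\infty$, and $\kappa$ is finite over $K(\tau_1,\dots,\tau_{n-1})$.
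\end{lem}

\begin{proof}
If $q$ elements of $M$ are linearly independent over $K[a_0,\dots,a_{n-1}]$, then $\dim M_k\ge(q+o(1))k^n/(N^nn!)$, so $q\le N^n$. The same count applies to $\gr M$, and to $\gr A$, which embeds in $\gr M$. Hence $\kappa(\sigma(\pi))$ is finite over $K(\tau)(\sigma(a_0))$, and $\kappa$ is finite over $K(\tau)$. Elements with linearly independent symbols are linearly independent, so $\bar r\le r$.
\end{proof}

\subsection{Non-degeneracy}

Let $\delta_i$ be the extension of $\partial/\partial\tau_i$ to $\kappa$. A differential operator of order at most $k$ on $\kappa$ is a sum $\sum_{|\beta|\le k}c_\beta\delta^\beta$ with $c_\beta\in\kappa$. This notion does not depend on the transcendence basis $\tau$.

\begin{defin}
A spectral pair is {\it pointed} if a smooth projective model of $\kappa/K$ has a $K$-point (no point is chosen). It is {\it non-degenerate} if for every $k\ge0$ there is a $\kappa$-linear form $\lambda:\gr_kE\to\kappa$ such that no non-zero differential operator of order at most $k$ annihilates $\lambda(\gr_kM)$.
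\end{defin}

Over an algebraically closed field every pair is pointed. Choose a $K$-basis $(s_i)$ of $\gr_kM$, and let $s_{ij}\in\kappa$ be its coordinates in a $\kappa$-basis of $\gr_kE$. The number of multi-indices $\beta$ with $|\beta|\le k$ is $\binom{n-1+k}{n-1}=\dim\gr_kM$. So we can form the {\it Wronskian}
$$\Wr_k(\lambda)=\det\Bigl(\delta^\beta\bigl(\textstyle\sum_j\lambda_js_{ij}\bigr)\Bigr)_{\beta,i}.$$
We regard it as a polynomial over $\kappa$ in the indeterminates $\delta^\beta\lambda_j$, $|\beta|\le k$.

{\it The pair is non-degenerate if and only if all $\Wr_k$ are non-zero polynomials.} Necessity is clear. For the converse take $\lambda_j=\sum_{|\beta|\le k}c_{j\beta}\tau^\beta$. The $\delta^\beta\lambda_j$ are obtained from the $c_{j\beta}$ by an invertible triangular substitution, so $\Wr_k(\lambda)\ne0$ for suitable $c_{j\beta}\in K$.

\begin{prop}\label{P:necessary}
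Every Schur pair is pointed and non-degenerate.
\end{prop}

\begin{proof}
We have $\kappa\subset\ck\subset K((t_1))\cdots((t_{n-1}))$. So $\kappa$ has a valuation with residue field $K$, and its centre on a projective model is a $K$-point.

By (Q), the elements $\sigma(b_i^{l_n}/b_n^{l_i+1})\in\kappa$ are the $l_n$-th powers of a system of coordinates of $K[[t]]$. Use them as the transcendence basis. Their Jacobian is non-zero, so the $\delta_i$ extend to $\ck$ and form a basis of $\bigoplus_i\ck\,\partial/\partial t_i$. Multiplication by $z^k$ embeds $\gr_kE$ in $\ck$; let $\lambda_j\in\ck$ be the images of the basis vectors. Up to a non-zero factor, $\Wr_k(\lambda)$ is then the Wronskian of $z^k\gr_kW$ with respect to $t$. By (J), the latter does not vanish at $t=0$.
\end{proof}

\begin{lem}\label{L:auto}
For $n=2$ every pointed spectral pair is non-degenerate.
\end{lem}

\begin{proof}
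Let $t\in\kappa$ be a local parameter at a $K$-point, and put $\lambda_j=t^{qj}$. The $t$-adic orders of the non-zero $K$-linear combinations of the $s_{ij}$ are bounded. Hence $\lambda$ is injective on $\gr_kM$ for large $q$, and the image has dimension $k+1$. The field of constants of $\kappa$ is $K$, so the kernel of a non-zero operator of order at most $k$ has dimension at most $k$.
\end{proof}

\subsection{Construction of a Schur pair}\label{S:construction}

Choose $e_1,\dots,e_{\bar r}\in M$, of orders $k_1,\dots,k_{\bar r}$, whose symbols form a basis of $\gr E$ over $\gr L$. By Cohen's theorem we may identify the completion $\hat L$ with $\kappa((\pi))$ as a $K$-algebra. By successive approximation, every $w\in E$ has a unique convergent expansion
$$w=\sum_je_jw_j,\qquad w_j\in\kappa((\pi)),\qquad\Ord w=\max_j(k_j+\Ord w_j).$$
It depends $L$-linearly on $w$. We compute $\Wr_k$ in the basis of $\gr_kE$ formed by the symbols of $e_j\pi^{(k_j-k)/d}$ with $k_j\equiv k\pmod d$.

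Let $Y$ be an affine model of $\kappa$ such that $\tau:Y\to\mathbb A^{n-1}$ is \'etale and the leading coefficient of $a_0\in\kappa((\pi))$ is invertible on $Y$. Call $p\in Y(K)$ {\it regular} if all coefficients in the expansions of all elements of $A$ and $M$ lie in $\co_{Y,p}$. For such a point, Taylor expansion in $t_i=\tau_i-\tau_i(p)$, together with $\pi\mapsto z^d$, defines a ring embedding $\phi:\co_{Y,p}((\pi))\to\cv$ that preserves $\Ord$. Given $\lambda_1,\dots,\lambda_{\bar r}\in\co$, put
$$g(w)=\sum_j\lambda_jz^{-k_j}\phi(w_j),\qquad w\in M.$$
Let $\Wr_{k,p}(\lambda)$ be the value of $\Wr_k(\lambda|_{z=0})$ at $t=0$. It is a polynomial over $K$ in finitely many Taylor coefficients of $\lambda$. It is a non-zero polynomial as soon as some coefficient of $\Wr_k$ does not vanish at $p$.

\begin{lem}\label{L:realise}
If $p$ is regular and $\Wr_{k,p}(\lambda)\ne0$ for all $k\ge0$, then $(\phi(A),g(M))$ is a Schur pair isomorphic to $(A,M)$.
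\end{lem}

\begin{proof}
We have $g(wa)=g(w)\phi(a)$ and $g(M_k)\subset\cv_k$. The induced map $\gr_kM\to K[[t]]/(t)^{k+1}$ sends $s_i$ to $\sum_j\lambda_j|_{z=0}\,s_{ij}$. Up to factorials its determinant is $\Wr_{k,p}(\lambda)$, so it is bijective. Hence $g$ preserves $\Ord$, and (J) holds. Scalar multiples of $\phi(a_0)$ and of $\phi(a_i-\tau_i(p)a_0)$ satisfy (Q).
\end{proof}

\begin{thm}\label{T:embed}
Over a big field, every pointed non-degenerate spectral pair is isomorphic to a Schur pair.
\end{thm}

\begin{proof}
The spaces $A$ and $M$ have countable dimension. So there are countably many hypersurfaces in $\mathbb A^{n-1}$ such that, if $\tau(p)$ avoids them, then $p$ is regular and all the polynomials $\Wr_{k,p}$ are non-zero.

If $K$ is algebraically closed, $\tau(Y(K))$ contains a non-empty Zariski open set. If $K$ is complete, the implicit function theorem shows first that the $K$-points of the smooth projective model are Zariski dense, and then that $\tau(Y(K))$ contains a polydisc. In both cases uncountability gives a point $p$ whose coordinates $\tau_i(p)$ are algebraically independent over any prescribed countable subfield. So $\tau(p)$ can be chosen off the hypersurfaces.

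Now take the Taylor coefficients of $\lambda$ algebraically independent over the countable field generated by the coefficients of all $\Wr_{k,p}$, and apply lemma \ref{L:realise}.
\end{proof}

\section{Projective spectral data}\label{S:data}

\begin{defin}\label{D:data}
A {\it projective spectral datum of rank $r$} is a triple $(X,C,\cf_\bullet)$ with the following properties.
\begin{enumerate}
\item $X$ is an integral projective variety of dimension $n$ over $K$, and $C$ is a prime divisor whose local ring $(\co_{X,C},\idm_C)$ is a discrete valuation ring. Moreover, $C$ is the support of an ample effective Cartier divisor $H$ without embedded points. Let $\mu$ be the multiplicity of $H$ along $C$.
\item $(\cf_k)_{k\in\mathbb Z}$ is an increasing chain of torsion free coherent sheaves of rank $r$, and each $\ce_k=\cf_k/\cf_{k-1}$ is a torsion free $\co_C$-module. There is $d\ge1$ such that, for all $k$, we have $\cf_{k+d\mu}=\cf_k(H)$, and $\cf_{k-d}=\idm_C\cf_k$ at the generic point of $C$.
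\item $h^0(X,\cf_k)=\binom{n+k}{n}$ for $k\ge-1$.
\end{enumerate}
The divisor $H$ is not part of the datum. An isomorphism of data is an isomorphism of the pairs $(X,C)$ together with an isomorphism of the chains.
\end{defin}

The next statement is the Rees construction, cf. \cite{Z13,KOZ}.

\begin{prop}\label{P:rees}
Isomorphism classes of coherent spectral pairs of rank $r$ correspond bijectively to isomorphism classes of projective spectral data of rank $r$.
\end{prop}

\begin{proof}
For a coherent pair, $\tilde A=\bigoplus A_ks^k$ and $\tilde M=\bigoplus M_ks^k$ are finitely generated. Put $X=\Proj\tilde A$ and $C=V(s)=\Proj\gr A$. Let $\cf_k$ be the sheaf of $\tilde M(k)$, and let $H=V(s^\omega)$ with $\omega$ sufficiently divisible. Then $X\setminus C=\Spec A$, and each $\cf_k$ restricts there to $M$. The divisor $C$ is covered by the charts $X_a=D_+(as^\omega)$ with $\Ord a=\omega$. On such a chart $H$ has equation $1/a$, and
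$$\co_X(X_a)=\{f\in A[1/a]:\Ord f\le0\},\qquad\cf_k(X_a)=\{w\in M[1/a]:\Ord w\le k\}.$$
These formulas and the additivity of $\Ord$ give conditions 1 and 2, with $\omega=d\mu$. They also give $H^0(X,\cf_k)=M_k$, which is condition 3.

Conversely, put $A=H^0(X\setminus C,\co_X)$, with $\Ord$ equal to $d$ times the pole order along $C$, and put $M_k=H^0(X,\cf_k)$. Then $M=H^0(X\setminus C,\cf_0)$. Since the $\ce_k$ are torsion free on $C$, membership in $M_k$ can be tested at the generic point of $C$. This gives $\Ord(wa)=\Ord w+\Ord a$. Since $H$ has no embedded points, likewise $A_{jd\mu}=H^0(X,\co_X(jH))$. The section ring of $H$ is finitely generated of dimension $n+1$, and $\tilde M$ is a finite module over it. So is $\tilde A$, which embeds in $\tilde M$. Hence $(A,M)$ is a coherent spectral pair. By Serre's correspondence between graded modules and sheaves, the two constructions are mutually inverse.
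\end{proof}

Under this correspondence $\kappa=K(C)$, the space $\gr_kE$ is the generic fibre of $\ce_k$, and $\gr_kM$ is the image of $H^0(X,\cf_k)$ in it. We call a datum pointed or non-degenerate if its pair is so. Note that $r=\sum_{k=1}^d\rk\ce_k=\bar r$ for coherent pairs.

\section{The case $n=2$}\label{S:two}

Over a countable field we cannot choose $p$ and $\lambda$ by a cardinality argument. The two lemmas below replace it. The first uses the $\ell$-adic method of Skolem, Mahler and Lech \cite{Le}. In this section $K$ is algebraically closed.

\begin{lem}\label{L:adic}
Let $Y$ be a smooth irreducible affine curve, $J$ a commutative algebraic group, $h:Y\to J$ a morphism and $Z\subset Y\times J$ a closed subset. Suppose that $Y_j=\{p:(p,jh(p))\in Z\}$ is finite for every $j\ge0$. Then $Y(K)\setminus\bigcup_jY_j$ is infinite.
\end{lem}

\begin{proof}
Fix $p_0\in Y(K)$ and a function $t$ on $Y$ that is a local parameter at $p_0$. Spread all the data out over a finitely generated subring $\Lambda\subset K$, so that $Y$ and the group scheme $J$ are smooth and $t$ is \'etale along $p_0$. By Cassels' theorem \cite{Ca}, a finitely generated domain of characteristic zero embeds in $\mathbb Z_\ell$ for some prime $\ell$. Fix such an embedding of $\Lambda$, and extend it to an embedding in $\overline{\mathbb Q}_\ell$ of the algebraic closure of $\Quot\Lambda$ in $K$.

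For $|u|\le1$, let $p(u)$ be the point congruent to $p_0$ with $t=\ell^2u$. It is a point of $Y$ with values in the ring $\mathbb Z_\ell\langle u\rangle$ of restricted power series. Let $q$ be the order of $h(p_0)$ in the finite group $J(\mathbb Z/\ell^2)$. Then $qh(p(u))\equiv0\pmod{\ell^2}$. In this range the logarithm and the exponential of the formal group of $J$ converge and are mutually inverse. For $0\le i<q$,
$$\Bigl(p(u),\ ih(p(u))+\exp\bigl(s\log(qh(p(u)))\bigr)\Bigr)$$
is therefore a $\mathbb Z_\ell\langle s,u\rangle$-point of $Y\times J$. For integers $s\ge0$ it equals $(p(u),(i+sq)h(p(u)))$. It is constant modulo $\ell$, so it lies in one affine chart. Pulling back the equations of $Z$, for all $i$, gives finitely many series $f\in\mathbb Q_\ell\langle s,u\rangle$.

We claim that there is $b$ with the following property: whenever $s\in\mathbb Z_\ell$ and $f(s,\cdot)\not\equiv0$, all zeros of $f(s,\cdot)$ with $|u|\le1$ have degree at most $b$ over $\mathbb Q_\ell$. Write $f=\sum f_\nu(s)u^\nu\ne0$. The ring $\mathbb Q_\ell\langle s\rangle$ is a principal ideal domain with multiplicative Gauss norm. Dividing by a generator of the ideal $(f_0,f_1,\dots)$, we may assume that this is the unit ideal. Then there is $\varepsilon>0$ with $\max_\nu|f_\nu(s)|\ge\varepsilon$ for all $s\in\mathbb Z_\ell$. Choose $b$ with $\|f_\nu\|<\varepsilon$ for $\nu>b$. By Weierstrass preparation, $f(s,\cdot)$ is a unit times a polynomial over $\mathbb Q_\ell$ of degree at most $b$. This proves the claim.

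Since $Y_{i+sq}$ is finite, one of the corresponding series $f(s,\cdot)$ is non-zero. So the points $p(\ell^{1/e})$ with $e>b$ lie in no $Y_j$. They are algebraic over $\Quot\Lambda$, and hence come from $Y(K)$.
\end{proof}

\begin{lem}\label{L:hall}
Let $V\subset K[[t]]^\rho$ be a subspace of dimension $\nu$ whose image modulo $t^b$ has dimension at least $b$ for all $b\le\nu$. Then for general $\eta\in K[[t]]^\rho$ the map $V\to K[t]/(t^\nu)$, $v\mapsto\eta\cdot v$, is bijective.
\end{lem}

\begin{proof}
Let $\epsilon_0,\dots,\epsilon_{\rho-1}$ be the standard basis, and give $t^j\epsilon_a$ the weight $\rho j+a$. Choose a basis $v_0,\dots,v_{\nu-1}$ of $V$ whose lowest terms $t^{j_i}\epsilon_{a_i}$ have strictly increasing weights $x_i$. The hypothesis says that $j_i\le i$.

Write $\eta_a=\sum_{q\ge0}c_{a,q}t^q$, and put $c_{a,q}=0$ for $q<0$. In the matrix of the map, the entry $(h,i)$ is the coefficient of $t^h$ in $\eta\cdot v_i$. Replace $c_{a,q}$ by $\varepsilon^{a-\rho q}c_{a,q}$, multiply row $h$ by $\varepsilon^{\rho h}$ and column $i$ by $\varepsilon^{-x_i}$, and set $\varepsilon=0$. The result is $(c_{a_i,h-j_i})$, so it suffices to show that this matrix has non-zero determinant.

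Substitute $c_{a,q}=\varepsilon^{(\rho q-a)^2}$ for $q\ge0$. The entry $(h,i)$ becomes $\varepsilon^{(\rho h-x_i)^2}$ or $0$, and the diagonal entries are non-zero. By the rearrangement inequality, the diagonal gives the only term of lowest degree in the determinant.
\end{proof}

\begin{thm}\label{T:two}
For $n=2$, every coherent spectral pair over an algebraically closed field is isomorphic to a Schur pair.
\end{thm}

\begin{proof}
We use the notation of sections \ref{S:construction} and \ref{S:data}, and check the hypotheses of lemma \ref{L:realise}.

{\bf Regular points.} By finite generation there is $a\in A$ of positive order with the following properties. The elements $\pi$ and $a_0$ are units of $A[1/a]$. We have $\gr A[1/a]=R[\sigma(\pi)^{\pm1}]$ with $R$ \'etale over $K[\tau]$. The $\sigma(e_j)$ form a basis of $\gr M[1/a]$.

Being smooth, $R$ lifts to the completion of $\{f\in A[1/a]:\Ord f\le0\}$, which is therefore $R[[\pi]]$. Use this lifting to identify $\hat L$ with $\kappa((\pi))$. All expansions then have coefficients in $R$. So every point of the open set $Y=\Spec R\subset C$ is regular.

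Put $\cl=\co_X(H)|_C$ and $\omega=d\mu$, so that $\ce_{k+\omega}=\ce_k\otimes\cl$. By Serre vanishing there is $k_0$ such that $\gr_kM=H^0(C,\ce_k)$ for $k\ge k_0$. This space has dimension $k+1$. By Riemann--Roch, all the $\ce_k$ have the same rank $\rho=\omega/\deg\cl$.

{\bf The case $\rho=1$.} Take all $\lambda_j=1$. Then $\Wr_k(\lambda)$ is an ordinary Wronskian of linearly independent functions, so it has finitely many zeros on $Y$. For $k\ge k_0$ it vanishes at $p$ exactly when $H^0(\ce_k(-(k+1)p))\ne0$.

Let $J=\mathrm{Pic}^0C$ and $h(p)=\cl(-\omega p)$. Let $Z$ be the set of pairs $(p,\mathcal N)$ such that $H^0(\ce_k(-(k+1)p)\otimes\mathcal N)\ne0$ for some $k_0\le k<k_0+\omega$. It is closed by semicontinuity. Since
$$\ce_{k+j\omega}(-(k+j\omega+1)p)=\ce_k(-(k+1)p)\otimes h(p)^{\otimes j},$$
lemma \ref{L:adic} gives infinitely many points that work for all $k\ge k_0$. The remaining $k$ exclude only finitely many of them.

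{\bf The case $\rho\ge2$.} Different classes of $k$ modulo $d$ involve different $\lambda_j$. So we fix one class and look for a vector $\lambda\in K[[t]]^\rho$. Let $V_k\subset K[[t]]^\rho$ be the expansion of $\gr_kM$ at $p$.

The sheaf $\ce_k(-bp)$ is one of $\omega$ fixed torsion free sheaves, twisted by a line bundle of degree $k/\rho-b+O(1)$. Such a twist has $H^1=0$ if the degree is large, and $H^0=0$ if it is very negative. So there is $c$, independent of $p$, such that for $k\ge k_0$
\begin{equation}\label{E:jets}
V_k\to(K[t]/(t^b))^\rho\ \mbox{ is onto for $b\le k/\rho-c$ and injective for $b\ge k/\rho+c$.}
\end{equation}

{\it Claim. For each $q\ge1$ there is $k(q)$, independent of $p$, with the following property. If $k\ge k(q)$ and $\lambda(0)\ne0$, then $\Wr_{k,p}(\lambda')\ne0$ for some $\lambda'\equiv\lambda\pmod{t^q}$.}

Property \eqref{E:jets} is invariant under $GL_\rho(K[[t]])$, so assume $\lambda=(1,0,\dots,0)$. Put $V=\mathrm{diag}(1,t^q,\dots,t^q)V_k$ and $b_0=\lfloor k/\rho-c\rfloor$. The image of $V$ modulo $t^b$ has dimension at least $b$ for $b\le b_0$, at least $\rho(b_0-q)$ for $b\ge b_0$, and exactly $k+1$ for $b\ge k/\rho+c+q$. As $\rho\ge2$, we have $\rho(b_0-q)\ge k/\rho+c+q$ for large $k$. Then lemma \ref{L:hall} applies to $V$. It gives a vector $\eta$, and we may assume that $\eta_0$ is a unit. The vector $\lambda'=(1,t^q\eta_1/\eta_0,\dots,t^q\eta_{\rho-1}/\eta_0)$ proves the claim.

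By lemma \ref{L:auto} we can choose $p$ so that the polynomials $\Wr_{k,p}$ with $k<k(1)$ are non-zero. By the claim, so are the others. Now choose the coefficients of $\lambda$ successively. At step $q$, choose the coefficient of $t^{q-1}$ (non-zero if $q=1$) so that the finitely many $\Wr_{k,p}$ with $k<k(q)$ remain non-zero as polynomials in the later coefficients. By the claim, all the others remain non-zero too. Each $\Wr_{k,p}$ involves only finitely many coefficients, so in the end $\Wr_{k,p}(\lambda)\ne0$ for all $k$.
\end{proof}

\section{Linear changes of variables}\label{S:changes}

An invertible linear substitution $\varphi$ of $\partial_1,\dots,\partial_n$ acts on $t$ by a projective transformation and multiplies $z$ by an element of $K(t)^*$. There are three ways to apply it to a pair of subspaces $A,W\subset\cv$.

\begin{defin}
\begin{enumerate}
\item A {\it central change} is one that fixes the point $t=0$. It is an automorphism of $\co$ preserving $(z)$, and it applies to every pair.
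\item For complete $K$, a {\it convergent change} is a translation $t\mapsto t+c$, applied to a pair all of whose components converge in a common open polydisc centred at $0$ and containing $c$.
\item Suppose $A,W\subset\kappa((z))$, where $\kappa\subset\ck$ is a finite extension of $K(t)$. Given an extension of $\varphi|_{K(t)}$ to an embedding $\kappa\to\ck$, put $\varphi(\sum f_jz^j)=\sum\varphi(f_j)\varphi(z)^j$. This is an {\it algebraic change} if $\varphi(A),\varphi(W)\subset\cv$.
\end{enumerate}
Two Schur pairs are {\it linearly equivalent} if they are joined by a chain of admissible operators, such changes, and their inverses.
\end{defin}

The first two kinds are those used in \cite[\S6.4]{Z}. All these operations preserve $\Ord$, so linearly equivalent pairs are isomorphic.

\begin{prop}\label{P:linear}
Two isomorphic Schur pairs of graded rank one are joined by an admissible operator, one algebraic change and another admissible operator.
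\end{prop}

\begin{proof}
By (J), $W_0$ is spanned by a unit of $\co$. After dividing by it, $W_1$ has a basis $1,q_1,\dots,q_n$ with $zq_i\equiv z\partial_i\pmod{\idm^2}$. The substitution $\partial_i\mapsto q_i$ and its inverse are realised by admissible operators (lemma \ref{L:adm}). So we may assume that both pairs are {\it normalized}, meaning that $W_0=K$ and $W_1=F_1$.

Now $L\subset E\subset\ck((z))$, and $\gr E=\gr L$ because $\bar r=1$. So $W$ lies in the closure $\hat L$ of $L$. In particular $z,t_i\in\hat L$, and the residue field $\kappa\subset\ck$ is finite over $K(t)$. Each $c\in\kappa$ is a simple root of a polynomial over $K(t)$. By Hensel's lemma this polynomial has a root in $\hat L$ with residue $c$, and the only such root in $\ck((z))$ is $c$ itself. Hence $\hat L=\kappa((z))$. Similarly $\hat L'=\kappa'((z))$ for the second pair.

Let $(\phi,g)$ be an isomorphism, scaled so that $g(1)=1$. Then $\phi$ extends by continuity to $\hat L\to\hat L'$, and $g=\phi|_W$ because $L$ is dense in $E$. Thus $\phi(F_1)=F_1$, so $\phi$ acts on the $\partial_i$ by an affine substitution. Translations $\partial_i\mapsto\partial_i+c_i$ are realised by admissible operators and preserve the normalization. We may therefore assume that the substitution is linear. Then $\phi$ preserves $K(t)$. So it maps $\kappa$, the algebraic closure of $K(t)$ in $\kappa((z))$, onto $\kappa'$. By continuity, $\phi$ is an algebraic change.
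\end{proof}

\begin{prop}\label{P:complex}
Let $K=\mathbb C$. If the pairs in proposition \ref{P:linear} have rank one, and the ring $A$ and the module $W$ are finitely generated, then the algebraic change is a composition of central and convergent changes.
\end{prop}

\begin{proof}
For a normalized pair we have $A\subset W\subset L$, and $L$ is finite over $\mathbb C(\partial)$. Let $X$ be the normalisation of $\mathbb P^n\supset\Spec\mathbb C[\partial]$ in $L$, and let $C\subset X$ be the divisor of the valuation $-\Ord$. Let $C^\circ\subset C$ be the open set where $X\to\mathbb P^n$ is \'etale and the generators of $A$ and $W$ have no poles other than $C$.

Consider couples consisting of a point $p\in C^\circ$ and linear coordinates in which $p$ lies over $t=z=0$. They form a connected manifold, and each couple gives a Taylor expansion $L\to\Quot\co$. The expansions before and after the algebraic change are of this form. Indeed, the integral closure of $\mathbb C[t,z]$ in $L$ lies in $\co$. This gives a point $p\in C$ and a surjection $\hat\co_{X,p}\to\co$ of $n$-dimensional domains, which must be bijective. Since $A,W\subset\cv$, we get $p\in C^\circ$.

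Join the two couples by a path. Along it, the components of the generators converge in a polydisc of fixed size. A linear substitution close to the identity is a small translation of $t$ composed with a central change. So a fine subdivision of the path gives the required chain.
\end{proof}

\begin{prop}\label{P:split}
Over a big field, every isomorphism class of Schur pairs of graded rank at least two contains uncountably many linear equivalence classes.
\end{prop}

\begin{proof}
Given countably many pairs $(A^\nu,W^\nu)$ in the class, we construct one that is linearly equivalent to none of them. By proposition \ref{P:necessary} we can choose $p$ as in the proof of theorem \ref{T:embed}. The series $\tilde t_i=\phi(a_i/a_0)-\tau_i(p)$, together with $z$, are coordinates in $\co$. Let $K_0$ be a countable subfield containing the coefficients of the $\tilde t_i$, of the $\Wr_{k,p}$, and of bases of all the $W^\nu$.

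Take the coefficients of $\lambda_1,\dots,\lambda_{\bar r}\in\co$ algebraically independent over $K_0$, and let $(A',W')$ be the Schur pair of lemma \ref{L:realise}. The coefficients of $f=(\lambda_2/\lambda_1)^d$ have infinite transcendence degree over $K_0$. If $n\ge2$, the same holds for $\bar f=f|_{z=0}$, so $\bar f$ is transcendental over $K(t)$. If $n\ge2$ and $K$ is complete, we also let the coefficients of $\lambda_2$ grow so fast that $\bar f$ diverges.

The elements $\tilde t_i$, $z^d=\phi(\pi)$ and $f=(g(e_2)/g(e_1))^d\phi(\pi)^{k_2-k_1}$ are products of ratios of elements of $W'$. Let $W''=u\gamma(W')$, where $u\in\co^*$ and $\gamma$ is an automorphism of $\co$ preserving $(z)$. Then $\gamma(\tilde t_i)$, $\gamma(z)^d$ and $\gamma(f)$ are products of ratios of elements of $W''$.

Let $n\ge2$, and let $\bar\gamma$ be the automorphism of $K[[t]]$ induced by $\gamma$. If all components of $W''$ were algebraic over $K(t)$, or all were convergent, then the same would hold for $\bar\gamma(t_i)$ and $\bar\gamma(\bar f)$, and hence for $\bar f$. So only central changes can start or end at $W''$. For $n=1$ all changes are central. By lemma \ref{L:adm}, every pair linearly equivalent to $(A',W')$ is therefore of the form $(\gamma(A'),u\gamma(W'))$.

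Suppose that $u\gamma(W')=W^\nu$. Any finitely many elements of $W^\nu$ have their coefficients in a finitely generated extension $K_1$ of $K_0$. So, for such a field, $\gamma(\tilde t_i)$, $\gamma(z)^d$ and $\gamma(f)$ lie in $\co\cap\Quot K_1[[t,z]]=K_1[[t,z]]$. After adjoining one $d$-th root to $K_1$, so does $\gamma(z)$. Then $\gamma$ is defined over $K_1$, and $f\in K_1[[t,z]]$. This is a contradiction.
\end{proof}

\section{Classification theorems}\label{S:class}

\begin{thm}\label{T:A}
For any field $K$ of characteristic zero and any $m\ge0$, $n\ge1$, the construction of theorem \ref{T:SS} gives a bijection between the weak equivalence classes of quasi-elliptic rings and the isomorphism classes of Schur pairs. For $m=0$ it preserves the rank and the graded rank.
\end{thm}

\begin{proof}
The operator $S$ of theorem \ref{T:SS} identifies $(B,F)$ with $(A,W)$, and hence $(B,\hat F)$ with $(A,\hat W)$. By lemma \ref{L:end}, the $K_y$-linear bijections $g$ of $\hat F$ that preserve $\Ord$ are exactly the actions of the units $U\in\Ds$ with $\Ord U^{\pm1}=0$. By the same lemma, the identity $g(f\diamond P)=g(f)\diamond\phi(P)$ holds for all $f$ if and only if $\phi(P)=U^{-1}PU$. So two rings are weakly equivalent if and only if their Schur pairs are isomorphic. Every Schur pair comes from a ring, by theorem \ref{T:SS}.
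\end{proof}

In the next three theorems and their corollaries, $m=0$.

\begin{thm}\label{T:B}
\begin{enumerate}
\item Over any $K$, the weak equivalence classes of quasi-elliptic rings of graded rank one correspond bijectively to the linear equivalence classes of Schur pairs of graded rank one. One linear change always suffices. In particular, this holds in rank one.
\item Over a big field, the Schur pairs of a given weak equivalence class form a single linear equivalence class if and only if the graded rank is one. Otherwise they form uncountably many classes.
\end{enumerate}
\end{thm}

\begin{proof}
Combine theorem \ref{T:A} with propositions \ref{P:linear} and \ref{P:split}.
\end{proof}

\begin{thm}\label{T:C}
Let $K$ be big, and let $n,r\ge1$. The map $B\mapsto(B,F)$ is a bijection from the weak equivalence classes of quasi-elliptic rings of rank $r$ onto the isomorphism classes of pointed non-degenerate spectral pairs of rank $r$. The classes of coherent rings correspond to the isomorphism classes of pointed non-degenerate projective spectral data $(X,C,\cf_\bullet)$ of rank $r$.
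\end{thm}

\begin{proof}
The map is well defined and injective by theorem \ref{T:A} and proposition \ref{P:necessary}. It is surjective by theorem \ref{T:embed}. The last assertion follows from proposition \ref{P:rees}.
\end{proof}

\begin{thm}\label{T:D}
Let $n=2$, let $K$ be any algebraically closed field of characteristic zero, and let $r\ge1$. The weak equivalence classes of coherent quasi-elliptic rings of rank $r$ correspond bijectively to the isomorphism classes of all projective spectral data of rank $r$.
\end{thm}

\begin{proof}
Combine theorems \ref{T:A} and \ref{T:two} with proposition \ref{P:rees}.
\end{proof}

Following \cite{BZ,Z}, call $P\in\Ds$ {\it regular} if $\sigma(P)$ acts injectively on $F$.

\begin{cor}
Let $K$ be uncountable and algebraically closed. Let $B\subset\hat D_2^{sym}$ be a commutative ring whose non-zero elements are regular, and suppose that two of its elements have algebraically independent symbols. Then $U^{-1}BU$ is quasi-elliptic for some unit $U$ with $\Ord U^{\pm1}=0$.
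\end{cor}

\begin{proof}
The hypotheses say that $(B,F)$ is a spectral pair. By lemma \ref{L:auto} and theorem \ref{T:C}, it is isomorphic to $(B',F)$ with $B'$ quasi-elliptic. By lemma \ref{L:end}, the isomorphism is a conjugation.
\end{proof}

\begin{cor}
Over any $K$, the centralizer in $\Ds$ of a quasi-elliptic ring of graded rank one is commutative and lies in $\hat D_n$. In particular, it is quasi-elliptic.
\end{cor}

\begin{proof}
Let $S$ be as in theorem \ref{T:SS}, and let $w_0\in\co^*$ span $W_0$. An operator $Q$ in the centralizer gives an $A$-linear endomorphism $g$ of $W$ that raises $\Ord$ by a bounded amount. Since $w_0L$ is dense in $E$, the map $g$ is multiplication by $f=g(w_0)/w_0\in\cv$. Formula \eqref{E:symbol} holds in $\Pi_n$ too, and it gives $Q=SfS^{-1}$. So the centralizer lies in the commutative ring $S\cv S^{-1}\cap\Ds\subset\hat D_n$.
\end{proof}

We end with examples showing the scope of the theorems and the need for their hypotheses. In all but the last one, $m=0$.

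\begin{ex}
The quasi-elliptic ring $K[\partial_2,\ \partial_1\partial_2^r+\partial_1^r]$ has rank $r$ and graded rank one. So theorem \ref{T:B}(1) applies to rings of every rank.

On the other hand, let $A=K[\partial_1,\dots,\partial_{n-1},\partial_n^r]$ with $r\ge2$. Then $F=\bigoplus_{j<r}\partial_n^jA$. Replacing the summand $\partial_nA$ by $e^z\partial_nA$ gives an isomorphic Schur pair $(A,W)$. The field generated by the ratios of elements of the module is, up to isomorphism, an invariant of linear equivalence. Its transcendence degree is $n$ for $F$ and $n+1$ for $W$. So for every $K$, every $n$ and every $r\ge2$, linear equivalence in rank $r$ is strictly finer than isomorphism.
\end{ex}

\begin{ex}
Let $n=3$, and grade
$$A=K[\zeta,\ \zeta^2u^iv^j:0\le i\le2,\ 0\le j\le1],\qquad M=A+\zeta uA+\zeta u^2A$$
by the degree in $\zeta$. In degrees $2j$ and $2j+1$, the module $M$ consists of the polynomials in $(u,v)$ of bidegree at most $(2j,j)$ and $(2j+2,j)$ respectively. So $\dim\gr_kM=\binom{k+2}{2}$, and $(A,M)$ is a pointed coherent spectral pair of rank one.

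For a non-zero form $\lambda$ we have $\lambda(\gr_1M)=c\langle1,u,u^2\rangle$ with $c\in K(u,v)^*$. This space is annihilated by $(\partial/\partial v)\circ c^{-1}$. So the pair is degenerate and comes from no quasi-elliptic ring. Adjoining free variables of degree one gives such an example for every $n\ge3$.
\end{ex}

\begin{ex}\label{Ex:ruler}
Here $n=2$, and we use a divisor with infinite support, as in Maclean's example \cite{Ma}. Let $q_0,q_1,\dots$ be distinct $K$-points of $\mathbb P^1$, with coordinate $\tau$. Let $v_2$ be the $2$-adic valuation. Put
$$D_k=\sum_{j=1}^kq_{v_2(j)},\qquad D'_k=\sum_i\Bigl\lfloor\frac{k}{2^{i+1}}\Bigr\rfloor q_i,$$
$$A=\bigoplus_{k\ge0}H^0(\mathbb P^1,D'_k)\zeta^k,\qquad M=\bigoplus_{k\ge0}H^0(\mathbb P^1,D_k)\zeta^k.$$
We have $D'_j+D'_k\le D'_{j+k}$, $D_j+D'_k\le D_{j+k}$ and $\deg D_k=k$. So $(A,M)$ is a spectral pair of rank one. It is pointed, and hence non-degenerate.

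(a) Let $K$ be complete, and take $q_i\to0$ with $0<|q_i|<1/2$. Expansion at $\tau=0$ and at $\tau=1$, with $\zeta=z^{-1}$, gives two isomorphic Schur pairs. All components of the second converge for $|t|<1/2$.

Apply any automorphism $\gamma$ of $\co$ preserving $(z)$ to the first pair, and put $h=\gamma(t)|_{z=0}$. The components of $\gamma(A)$ include a unit $b$ and all the series $b^{2^{i+1}}/(h-q_i)$. Suppose they converge in a common disc. Then $h$ and all the $1/(h-q_i)$ converge in a smaller one. This is impossible, because $h$ is locally invertible and so takes the value $q_i$ there for large $i$. So no convergent change starts or ends at such a pair. Hence the two pairs are not joined by admissible operators, central changes and convergent changes, although their rings are weakly equivalent.

(b) Let $K$ be countable, and let the $q_i$ exhaust $\mathbb P^1(K)$. An isomorphism with a Schur pair would embed $K(\tau)$ in $K((t))$, with the $t$-adic valuation centred at some $q_i$. By (J), the space $z^k\gr_kW$ lies in $K[[t]]$ and contains a unit. This forces the multiplicity of $q_i$ in $D_k$ to be proportional to $k$, which it is not. So the first assertion of theorem \ref{T:C} fails over every countable field.
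\end{ex}

\begin{ex}
The completion in definition \ref{D:schur} is necessary. Let $n=m=1$, $A=K_y[\partial^2,\partial^3-\partial]$, and $c\in K_y^*$ with $c(0)\ne1$. Then $A$ forms a Schur pair with
$$W^c=\partial^{-1}\{f\in K_y[\partial]:f(1)=cf(-1)\}=F\diamond\Bigl(1+\frac{c+e^{2x}}{c-e^{2x}}\,\partial^{-1}\Bigr).$$
The rings for $c=2$ and $c=2e^{2y}$ are conjugate by the unit $e^{y\partial}$, which has order zero. Before completion, however, a $K_y$-linear isomorphism of the pairs extends to the normalisation $K_y[\partial]$ of $A$ and preserves the conductor $(\partial^2-1)$. So it has the form $f(\partial)\mapsto uf(\pm\partial)$ with $u\in K_y^*$, and it can only replace $c$ by $c^{\pm1}$.
\end{ex}

\end{document}
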